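\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introA}{Theorem \ref{thmResidue}}
\newtheorem*{introB}{Theorem \ref{thmVI}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\git}{/\!/}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

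\title{A Vafa-Intriligator formula for quotients of projective varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let a connected reductive group $G$ act on a smooth projective variety $X$, with no strictly semistable points for a maximal torus. We prove a Vafa-Intriligator formula for the quasimap invariants of $X\git G$ with domain a fixed curve of any genus. The sum runs over the solutions of Bethe equations written in terms of the Seidel elements of $X$. Each solution contributes through the quantum Euler class of $X$, a Jacobian and the roots of $G$. No positivity or semisimplicity is assumed, and the quotient may be an orbifold. The genus zero formula of Ontani for semi-positive quotients of linear spaces appears as a limiting case.
\end{abstract}

\subsection*{Notation}
We work over $\CC$, and cohomology has complex coefficients. A connected reductive group $G$, with maximal torus $T$ of rank $r$, acts on a connected smooth projective variety $X$ with a linearised very ample line bundle $L$. Outside Appendix \ref{appFlag} we assume that
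\begin{equation}\label{star}\tag{$\ast$}
\text{every $T$-semistable point of $X$ is $T$-stable.}
\end{equation}
By the Hilbert-Mumford criterion the same then holds for $G$. Hence $X\git G:=[X^{\mathrm{ss}}/G]$ and $X\git T$ are smooth proper Deligne-Mumford stacks, which we take to be nonempty.
\begin{itemize}
\item $\Gamma$ is the cocharacter lattice of $T$ and $\ft=\Gamma\otimes\CC$. A basis $\lambda_1,\dots,\lambda_r$ of $\Gamma$ gives coordinates $u_1,\dots,u_r$ on $\ft$. We write $W$ for the Weyl group, $\Delta\supset\Delta^+$ for the roots and the positive roots, and $\phi_1,\dots,\phi_r$ for homogeneous generators of $\CC[\ft]^W$. We set
\[
\varpi:=\prod_{\alpha\in\Delta^+}\alpha,\qquad \sigma(\lambda):=\prod_{\alpha\in\Delta^+}(-1)^{\langle\lambda,\alpha\rangle}\quad(\lambda\in\Gamma).
\]
\item The degree of $\beta\in H_2^G(X,\mathbb{Q})$ is $\deg\beta:=\langle c_1^G(L),\beta\rangle$. We fix any $c\in H^2_G(X)$ and put $q^\beta:=e^{\langle c,\beta\rangle}t^{\deg\beta}$. Varying $c$ separates the classes of a given degree.
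\item $M\ls{t}$ denotes Laurent series with coefficients in $M$. We set $K:=\CC\ls{t}$, with algebraic closure $\overline K$. The ring $\CC[s_1,\dots,s_r]\ls{t}$ is the Tate algebra of analytic functions on the closed unit polydisc $\DD\subset\overline K^{\,r}$; see \cite{BGR}. \emph{Generic} means outside the zero set of a nonzero such function.
\item A \emph{Frobenius algebra} over a ring is a supercommutative algebra, finite and projective as a module, with an even trace $\theta$ such that the pairing $\theta(ab)$ is perfect. Its \emph{Euler element} $H$ is the product of the two legs of the inverse pairing. Equivalently, $\theta(aH)$ is the supertrace of multiplication by $a$. Koszul signs are left implicit.
\end{itemize}

\section{Introduction}
A Vafa-Intriligator formula evaluates the virtual counts of maps from a fixed curve, in all degrees at once, as a finite sum over the solutions of a system of equations. For Grassmannians such formulae are due to Bertram \cite{Ber}, Siebert and Tian \cite{ST} and Marian and Oprea \cite{MO}. Szenes and Vergne \cite{SV} treated semi-positive toric varieties in genus zero. Ontani \cite{Ont} extended their result, still in genus zero, to semi-positive quotients $V\git G$ of linear spaces with free action on the semistable locus. Ontani, Sinha and Xu \cite{OSX} obtained a formula in every genus for partial flag varieties. For linear spaces, the shape of the answer in higher genus is predicted by gauge theory \cite{NS}.

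All these formulae are written in terms of the weights of a representation. Here we replace the representation by an arbitrary smooth projective variety $X$, and we find what takes the place of the weights. Quasimaps to $X\git G$ must then be allowed to develop rational bubbles in $X$. The resulting numbers are the gauged Gromov-Witten invariants in the large area limit \cite{GW,Woo}, the algebraic counterpart of the vortex invariants of \cite{CGMS}. Given $a\in H^*_G(X)$ and a smooth curve $C$ of genus $g$ with a point $x$, we study the series
\[
\langle a\rangle_g:=\sum_\beta q^\beta\int_{[Q(C,\beta)]^{\vir}}\ev_x^*a\ \in\ \CC[[t]],
\]
where $Q(C,\beta)$ is the space of quasimaps of class $\beta$. We do two things:
\begin{enumerate}
\item We express $\langle a\rangle_0$ as a sum of Grothendieck residues on the spectrum of the equivariant quantum cohomology of $X$.
\item We express $\langle a\rangle_g$ as a finite sum of Vafa-Intriligator type.
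\end{enumerate}

\subsubsection{The Bethe equations}
Let $QH_T:=H_T^*(X)\ls{t}$ be the small equivariant quantum cohomology of $X$, in whose product $\star$ a curve of class $\beta$ has weight $q^\beta$. With the trace $\int_X$ it is a Frobenius algebra over $\CC[\ft]\ls{t}$. Its Euler element $E$ is the \emph{quantum Euler class}, and its $W$-invariant part is $QH_G:=H^*_G(X)\ls{t}$. Every $\lambda\in\Gamma$ has an invertible \emph{Seidel element} $S_\lambda\in QH_T$, recalled in Section \ref{secSeidel}.

Let $\Sigma$ be the affinoid space of the even part of $QH_T$. A point $w\in\Sigma$ is a homomorphism of $K$-algebras $QH_T\to\overline K$, written $a\mapsto a(w)$. In other words it is a simultaneous eigenvalue of quantum multiplication. The map $w\mapsto u(w)$ makes $\Sigma$ a finite cover of the unit polydisc of $\ft$.
\begin{definition}
For $s\in\DD$ and $\lambda\in\Gamma$ set
\[
\tS_\lambda:=\sigma(\lambda)\,\exp\Big(t\sum_{i=1}^r s_i\,\partial_\lambda\phi_i\Big)\,S_\lambda,\qquad \tS_j:=\tS_{\lambda_j},
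\]
where $\partial_\lambda$ is the derivative in the direction $\lambda$. The set of \emph{Bethe roots} is
\[
\fB(s):=\{w\in\Sigma\ \vert\ \tS_1(w)=\dots=\tS_r(w)=1\}.
\]
A Bethe root is \emph{regular} if $\varpi(w)\neq0$.
\end{definition}
The value of interest is $s=0$. The parameter $s$ only serves to move the Bethe roots into general position.

\subsubsection{A residue formula}
The trace $\int_X$ allows one to take Grothendieck residues $\Res_w$ on $\Sigma$, even where $\Sigma$ is singular or nonreduced (Definition \ref{defRes}).
\begin{introA}
The set $\fB(s)$ is finite for every $s\in\DD$. For every $a\in H^*_G(X)$ we have, at $s=0$,
\begin{equation}\label{eqResidue}
\langle a\rangle_0=\frac1{|W|}\sum_{w\in\fB(0)}\Res_w\frac{a\prod_{\alpha\in\Delta}\alpha}{(1-\tS_1)\cdots(1-\tS_r)}.
\end{equation}
\end{introA}

\subsubsection{The Vafa-Intriligator formula}
Call $w\in\Sigma$ \emph{unbranched} if $\Sigma_{\mathrm{red}}\to\ft$ is \'etale at $w$. At such a point the $u_i$ are local coordinates on $\Sigma_{\mathrm{red}}$, and we can form
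\[
D:=\det\Big(-\frac{\partial\log\tS_j}{\partial u_i}\Big)_{i,j=1,\dots,r}.
\]
A Bethe root is \emph{nondegenerate} if it is unbranched and $D(w)\ne0$. Let $m(w)$ be the superdimension of the generalised eigenspace of $w$ in the fibre of $QH_T$ over $u(w)$. Consider the sum
\begin{equation}\label{eqVI}
\frac1{|W|}\sum_{\substack{w\in\fB(s)\\ w\text{ regular}}}m(w)\,a(w)\left(\frac{E(w)\,D(w)}{\prod_{\alpha\in\Delta}\alpha(w)}\right)^{g-1},
\end{equation}
with the convention $0^0=1$.
\begin{introB}[Vafa-Intriligator formula]
Let $a\in H^*_G(X)$. Assume either that $g\geq1$, or that $g=0$ and $QH_T$ is reduced. For generic $s$ all regular Bethe roots are nondegenerate, and the sum \eqref{eqVI} extends to an analytic function on $\DD$ whose value at $s=0$ is $\langle a\rangle_g$. If all the points of $\fB(0)$ are nondegenerate, one may set $s=0$ directly in \eqref{eqVI}.
\end{introB}
When $QH_T$ is reduced all the multiplicities in \eqref{eqVI} are $1$. This happens whenever $X^T$ is finite, since $H_T^*(X)$ is then reduced; products of flag varieties of any type are examples. The remaining case in genus zero is covered by \eqref{eqResidue}.

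A representation $V$ with weights $\mathfrak A$ is a limiting case (Example \ref{exLinear}), in which
\[
S_\lambda=q^\lambda\prod_{\rho\in\mathfrak A}\rho^{-\langle\lambda,\rho\rangle},\qquad E=\prod_{\rho\in\mathfrak A}\rho .
\]
For $g=0$ the sum \eqref{eqVI} then becomes the one in \cite{Ont}. Thus, as identities of formal series, our results remove linearity, semi-positivity, freeness and the restriction on the genus. At the other extreme, for trivial $G$ we find the known expression $\int_Xa\star E^{\star g}$ for Gromov-Witten invariants with fixed domain \cite{Abr,BP}.

The idea that the quantum cohomology \emph{ring} of $X\git G$ arises by fixing the values of the Seidel elements is due to Teleman \cite{Tel}. Pomerleano and Teleman \cite{PT} treat this under a monotonicity assumption. Iritani and Sanda conjectured a version for $D$-modules in the form of a sum over cocharacters \cite{IriF}, and \cite{QK} relates Seidel elements to the quantum Kirwan map. Our contribution is the determination of the \emph{trace} as a residue, and of the invariants in every genus.

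Assumption \eqref{star} is weaker than the freeness of the $T$-action required in \cite{Ont}. The invariants are defined as soon as $G$-semistable points are $G$-stable, and we do not prove \eqref{eqVI} for $X$ itself in that generality. We show in Appendix \ref{appFlag} that the invariants are then computed by the formulae for $X\times G/B$, which always satisfies \eqref{star} for a suitable polarisation.

\subsection{Outline of the proofs}
\subsubsection{Proof of the residue formula}
Abelianisation reduces the problem to $T$. We divide by $T$ one circle at a time, and each step is a residue in one variable by Kalkman's formula. That formula can be written using the fixed points on either side of the stability parameter. We use one side for the positive degrees along the circle and the other side for the negative ones. The two geometric series converge and add up to $(1-\tS_k)^{-1}$. Finiteness of $\fB(s)$ comes out of the same argument.
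\subsubsection{Proof of the Vafa-Intriligator formula}
The residue formula produces a Frobenius algebra. We show that it is as large as the state space of the degeneration formulae, so that raising the genus amounts to inserting its Euler element. For generic $s$ only nondegenerate regular Bethe roots contribute to this algebra, and the Euler element can be computed at each of them.

\tableofcontents

\section{Quasimap invariants}
\subsection{The moduli spaces}
Let $C$ be a connected nodal projective curve with distinct smooth points $x_1,\dots,x_n$ and $y_1,\dots,y_l$. We call the $y_j$ \emph{relative points}. Nodes and relative points are only needed in the proofs.
\begin{definition}
A \emph{quasimap} from $C$ to $X\git G$ consists of morphisms of pointed twisted curves $\widetilde C\to C'\to C$, a $G$-bundle $P$ on $C'$ with representable classifying map, and a section $f$ of the pullback of $P\times_GX$ to $\widetilde C$, such that:
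\begin{enumerate}
\item $C'\to C$ inserts chains of rational curves at the nodes and at the relative points. Only the nodes and the relative points of $C'$ may be stacky.
\item $\widetilde C\to C'$ attaches trees of rational curves at smooth non-relative points.
\item $f$ is semistable at the generic points, nodes and relative points of $C'$.
\item Every component of a tree on which $f$ is constant has at least three special points. Every inserted component of $C'$, taken with its trees, has positive degree.
\end{enumerate}
We denote by $Q(C,\beta)$ the stack of quasimaps of class $\beta\in H_2^G(X,\mathbb Q)$.
\end{definition}
If $X$ is replaced by a linear space there are no trees, and one gets the quasimaps with parametrised domain of \cite{CKM}.

Let $U:=H^0(X,L)^\vee$, and let $\widehat X\subset U$ be the affine cone over $X$. We recall Givental's contraction \cite{Giv}. Consider the stack of curves $\widetilde C\to C'$ whose components are labelled by degrees. Each boundary divisor along which a tree splits off gives a divisor in the universal curve, namely the tree. Let $Z$ be the sum of these divisors, weighted by the degrees of the trees. Then $Z$ is effective and $f^*L\otimes\cO(Z)$ is trivial on the trees. So this bundle descends to $C'$, together with the sections defined by $f$. The result is a quasimap from $C'$ to $\widehat X\git(G\times\CC^*)=X\git G$ in the sense of \cite{CCK}.

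\begin{lem}\label{lemProper}
Quasimaps have nonnegative degree, and those of a given degree form a proper Deligne-Mumford stack. The same holds over the base of a family of curves $C$, even if the $x_i$ collide.
\end{lem}
\begin{proof}
Consider an irreducible affine variety with no strictly semistable points and no nonconstant invariants. By \cite[Section 2.3 and Theorem 2.7]{CCK}, quasimaps to its quotient have nonnegative degree, and the $\epsilon$-stable ones of given degree form a proper Deligne-Mumford stack. No condition on the singularities is needed for this.

Embed the family in a projective space $\PP^M$ and apply the result to $X\git G\times\PP^M$. Give the first factor a very small stability weight and the second a weight larger than $2$. The contracted quasimaps form the closed substack on which the second map is a contraction onto a pointed fibre of the family.

It remains to see that Givental's contraction is proper. It is of finite type because stable maps of bounded degree are. Over a discrete valuation ring, a limit of the contracted quasimap fixes $C'$ and $P$, and $f$ has a unique limit as a stable map to $P\times_GX$. Trees only appear at base points and at the $x_i$, so this limit is a quasimap. Its contraction agrees with the given one outside finitely many smooth points of the central fibre, hence everywhere.
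\end{proof}

The section $f$ has the perfect obstruction theory $(R\pi_*f^*T_X)^\vee$, relative to the stack of curves and bundles. This defines the virtual class. Triviality of a bundle on a rational tree is an open condition. So, equivalently, $Q(C,\beta)$ is open in the stack of maps $\widetilde C\to[X/G]$, with the usual obstruction theory relative to the stack of curves.

There are evaluation maps to $[X/G]$ at the $x_i$, and to the rigidified inertia stack of $X\git G$ at the $y_j$. Let $\cH$ be the cohomology of the inertia stack, with the orbifold Poincar\'e pairing $(\,,)$ and its inverse $\eta\in\cH\otimes\cH$. Let $N$ be a common multiple of the orders of the stabilisers in $X\git G$ and $X\git T$.
\begin{definition}
For $C$ smooth of genus $g$, $a_i\in QH_G$ and $\omega_j\in\cH$, set
\[
\langle a_1,\dots,a_n\,\vert\,\omega_1,\dots,\omega_l\rangle_g:=\sum_\beta q^\beta\int_{[Q(C,\beta)]^{\vir}}\prod_i\ev_{x_i}^*a_i\prod_j\ev_{y_j}^*\omega_j\ \in\ \CC\ls{t^{1/N}}.
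\]
The classes $\ev_{y_j}^*\omega_j$ are normalised by the orders of the gerbes as in \cite[Section 6]{AGV}.
\end{definition}

\subsection{Degeneration formulae}\label{secDeg}
We use the standard splitting argument of \cite{Beh} and \cite[Sections 5 and 6]{AGV} in the following form. Take a one-parameter family of pointed curves with smooth total space, whose central fibre has one node. The stack of twisted curves $\widetilde C$ contracting onto its fibres is smooth. Locally on this stack the parameter of the base is $\prod_i\zeta_i^{r_i}$. Here $\zeta_i$ and $r_i$ are the smoothing parameters and the orders of the nodes on the chain joining the two branches.

Consequently the specialisation of the virtual class is the pushforward, with weight $r_i$, of the virtual class of the objects with one distinguished node on this chain. By the normalisation sequence at that node, the latter is the Gysin pullback along the diagonal of the virtual class for the curve cut at the node.

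Define $\kappa:QH_G\to\cH\ls{t^{1/N}}$ by $(\kappa(a),\omega)=\langle a\,\vert\,\omega\rangle_0$.
\begin{pro}\label{proGluing}
For $a,b\in QH_G$ and any list $\omega$ of classes in $\cH$,
\[
\langle a\star b\,\vert\,\omega\rangle_g=\langle a,b\,\vert\,\omega\rangle_g=\langle a\,\vert\,\kappa(b),\omega\rangle_g,\qquad \langle a\rangle_{g+1}=\langle a\,\vert\,\eta\rangle_g .
\]
\end{pro}
\begin{proof}
We split along three families, over which the moduli spaces are proper by Lemma \ref{lemProper}.

First let $x_1$ collide with $x_2$. The central fibre is $C\cup\PP^1$, with the bundle pulled back from $C$. A distinguished node cuts off a three-pointed rational stable map to a fibre of $P\times_GX$. Summing over these gives the insertion $a\star b$.

Next, degenerate the domain $C$ itself to the union of a curve of genus $g$ and a line carrying $x_2$. Finally, degenerate a curve of genus $g+1$ to an irreducible curve with one node. In these two cases the distinguished node maps to $X\git G$, and cutting it creates two relative points. The diagonal contributes $\eta$, exactly as in \cite{AGV}.
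\end{proof}

\subsection{Seidel elements}\label{secSeidel}
For $\lambda\in\Gamma$ let $P_\lambda$ be the $T$-bundle on $\PP^1$ induced by $\lambda$ from the line bundle of the divisor $0\in\PP^1$. It is trivialised on $\PP^1\setminus0$, and the rotation of $\PP^1$ lifts to it preserving the trivialisation. Let $\cM_\lambda$ be the space of stable maps of genus zero to $P_\lambda\times_TX$, of degree one over $\PP^1$, with markings over $0$ and $\infty$. It is proper in each degree, and $T\times\CC^*$ acts on it. We write $[\cM_\lambda]$ for the sum of the equivariant virtual classes weighted by $q^\beta$.

The evaluations $\ev_0,\ev_\infty$ take values in $[X/T]$. We choose the sign of the rotation parameter $z$ so that $\ev_\infty^*u=u$ and $\ev_0^*u=u+\lambda z$. The \emph{shift operator} on $H_T^*(X)[z]\ls{t}$ and the Seidel element are
\[
\mathbb S_\lambda(a):=\ev_{\infty*}\big(\ev_0^*a\cap[\cM_\lambda]\big),\qquad S_\lambda:=\mathbb S_\lambda(1)\vert_{z=0}.
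\]
By \cite{Sei} and \cite[Section 3]{Iri} we have
\[
\mathbb S_\lambda(a)\vert_{z=0}=S_\lambda\star a,\qquad S_0=1,\qquad S_\lambda\star S_\mu=S_{\lambda+\mu}.
\]
No Novikov factor appears in the last identity because sections are weighted by their classes in $H_2^T(X)$. By construction $v\cdot S_\lambda=S_{v\lambda}$ for $v\in W$.

Let $\tau$ be the coordinate on $\PP^1\setminus0$ vanishing at $\infty$. Givental's contraction, restricted to this affine line, gives an equivariant morphism
\[
\mathrm{con}:\cM_\lambda\to\PP:=\bigcup_n\PP\big(U[\tau]_{\le n}\big),
\]
whose target does not depend on $\lambda$. The equivariant homology of $\PP$ is the colimit under pushforward. In it we define
\[
\Phi_\lambda(a,b):=\mathrm{con}_*\big(\ev_0^*a\cdot\ev_\infty^*b\cap[\cM_\lambda]\big).
\]
\begin{lem}\label{lemShift}
For all $\lambda,\mu\in\Gamma$ we have $\Phi_{\lambda+\mu}(a,b)=\Phi_\lambda(\mathbb S_\mu a,b)$.
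\end{lem}
\begin{proof}
Blow up $\PP^1\times\mathbb A^1$ at $(0,0)$. Let $F$ be the exceptional curve and $F_0$ the strict transform of $0\times\mathbb A^1$. The $T$-bundle of the divisor $(\lambda+\mu)F_0+\lambda F$ is equivariant for the rotation. It has degree $\lambda+\mu$ on the general fibre, $\mu$ on $F$, and $\lambda$ on the other component of the central fibre.

Stable sections of the associated $X$-bundle, marked over $F_0$ and $\infty$, are proper over $\mathbb A^1$ in each degree. The map $\mathrm{con}$ is defined on this whole family, because the divisor $Z$ is effective over $\PP^1\setminus0$. Now split as in Section \ref{secDeg}. A distinguished node cuts a section into a point of $\cM_\mu$ and a point of $\cM_\lambda$, and $\mathrm{con}$ only depends on the second. Pushing forward along the first replaces $a$ by $\mathbb S_\mu a$.
\end{proof}

\section{Abelianisation}\label{secAb}
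Take $C=\PP^1$, $x_1=0$ and $x_2=\infty$. Let $\langle a,b\rangle^G_z$ be the version of $\langle a,b\rangle_0$ which is equivariant for the rotation. Let $\langle a,b\rangle_z^T$ be the analogous series for $X\git T$, where bundles of degree $\lambda$ are counted with the sign $\sigma(\lambda)$. This pairing is $W$-invariant.

The quasimap space of $X\git T$ is $\coprod_\lambda[\cM_\lambda^{\mathrm{ss}}/T]$, and $\cM^{\mathrm{ss}}_\lambda$ is the preimage of the semistable locus of $\PP$. So its invariants are obtained by applying one functional, independent of $\lambda$, to the classes $\Phi_\lambda$. Lemma \ref{lemShift} therefore gives
\begin{equation}\label{eqWard}
\langle\sigma(\mu)\,\mathbb S_\mu a,b\rangle^T_z=\langle a,b\rangle^T_z\qquad\forall\mu\in\Gamma.
\end{equation}

\subsection{The fixed loci}
Let $\lambda,\mu\in\Gamma\otimes\mathbb Q$ with $\lambda+\mu\in\Gamma$, and put $\gamma:=e^{2\pi i\lambda}\in T$. A finite cover of the rotation group lifts to $P_{\lambda+\mu}$ in such a way that $\ev_0^*u=u+\lambda z$ and $\ev_\infty^*u=u-\mu z$. Let $\cF_{\lambda,\mu}\subset\cM_{\lambda+\mu}$ be the fixed locus of this lift. Evaluation at $1\in\PP^1$ is a map $\ev:\cF_{\lambda,\mu}\to X^\gamma$, proper in each degree. Set
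\[
\Psi_{\lambda,\mu}(a,b):=\sum_\beta q^\beta\,\ev_*\left(\ev_0^*a\cdot\ev_\infty^*b\cap\frac{[\cF_{\lambda,\mu}(\beta)]^{\vir}}{e(N^{\vir})}\right)\in H_T^*(X^\gamma)\ls{z^{-1}}\ls{t}.
\]
The fixed locus in the quasimap space of $X\git T$ is the disjoint union of the stacks $[\ev^{-1}(X^{\mathrm{ss}}(T))/T]$. By virtual localisation \cite{GP,CKL},
\begin{equation}\label{eqLocT}
\langle a,b\rangle_z^T=\sum_{\lambda,\mu}\sigma(\lambda+\mu)\int_{X^\gamma\git T}\Psi_{\lambda,\mu}(a,b).
\end{equation}
By Lemma \ref{lemProper}, only finitely many of these fixed loci are nonempty in each degree.

\subsection{The abelianisation formula}
We use Martin's formula \cite{Mar}. If a reductive group $G'$ with maximal torus $T$ acts on a smooth projective variety $X'$ satisfying \eqref{star}, then
\begin{equation}\label{eqMartin}
\int_{X'\git G'}a=\frac{1}{|N_{G'}(T)/T|}\int_{X'\git T}a\cdot e(\fg'/\ft)\qquad\forall a\in H^*_{G'}(X').
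\end{equation}
The case of disconnected $G'$ follows from the connected one by passing to a finite \'etale cover.

The next result is a form of the quantum Martin formula of Gonz\'alez and Woodward \cite{GW}. For linear spaces it is proven in \cite{Ont}, using the work of Webb \cite{Web}. We include a proof of the version we need.
\begin{theorem}\label{thmAb}
For $a,b\in H_G^*(X)$ we have
\[
\langle a,b\rangle_z^G=\frac{(-1)^{|\Delta^+|}}{|W|}\,\langle\varpi a,\varpi b\rangle_z^T .
\]
\end{theorem}
\begin{proof}
The bundle $P$ of a fixed quasimap to $X\git G$ is equivariant for a finite cover of the rotation group. The deck group acts on the fibre over $1$ through an element of finite order, which we may take to be some $\gamma\in T$. Let $G_\gamma$ and $W_\gamma$ be its stabilisers in $G$ and $W$.

Equivariant bundles on $\mathbb A^1$, framed at $1$ and inducing $\gamma$, are parametrised by
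\[
\mathrm{Fil}_\gamma:=\coprod G_\gamma/(G_\gamma\cap G(\lambda)).
\]
Here $\lambda$ runs through the $G_\gamma$-conjugacy classes of rational cocharacters with $e^{2\pi i\lambda}=\gamma$, and $G(\lambda)$ is the parabolic subgroup of $\lambda$. Thus the stack of equivariant bundles on $\PP^1$ is the union, over the conjugacy classes of $\gamma$, of the stacks $[Y_\gamma/G_\gamma]$ with $Y_\gamma:=\mathrm{Fil}_\gamma\times\mathrm{Fil}_{\gamma^{-1}}$. The components of $Y_\gamma$ are smooth and projective. Its $T$-fixed points are the pairs $(\lambda,\mu)$ considered above with $e^{2\pi i\lambda}=\gamma$.

The fixed stable sections form a space $\cF_\gamma\to Y_\gamma$, proper in each degree, with fibre $\cF_{\lambda,\mu}$ over $(\lambda,\mu)$. Such a section is a quasimap exactly when its value at $1$, which lies in $X^\gamma$, is semistable. On $X^\gamma$, semistability for $G$ and for $G_\gamma$ agree. So the contribution of $\gamma$ to $\langle a,b\rangle^G_z$ is $\int_{X^\gamma\git G_\gamma}\Psi_\gamma$, where $\Psi_\gamma$ is the pushforward of the localised class from all of $\cF_\gamma$ to $X^\gamma$.

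Let $N_\gamma$ be the moving part of $R\Gamma(\PP^1,\mathrm{ad}\,P)[1]$. Localising with respect to $T$ on each component of $Y_\gamma$ gives
\[
\Psi_\gamma=\sum_{(\lambda,\mu)}\frac{\Psi_{\lambda,\mu}(a,b)}{e(T_{(\lambda,\mu)}Y_\gamma)\,e(N_\gamma)} .
\]
In $K$-theory we have $-R\Gamma(\mathrm{ad}\,P)=TY_\gamma-\fg_\gamma+N_\gamma$. Hence
\[
\frac{e(\fg_\gamma/\ft)}{e(T_{(\lambda,\mu)}Y_\gamma)\,e(N_\gamma)}=e\big(R\Gamma(\PP^1,P_{\lambda+\mu}\times_T\fg/\ft)\big).
\]
Let $\mathcal L$ be a line bundle of degree $d$ with weights $\ell_0,\ell_\infty$ at the poles. In $R\Gamma(\mathcal L\oplus\mathcal L^\vee)$ the intermediate weights cancel up to sign, leaving the Euler class $(-1)^{d+1}\ell_0\ell_\infty$. So the right-hand side equals
\[
(-1)^{|\Delta^+|}\,\sigma(\lambda+\mu)\ \ev_0^*\varpi\cdot\ev_\infty^*\varpi .
\]
Since $H_T^*(X^\gamma)$ is torsion free, the resulting expression for $e(\fg_\gamma/\ft)\Psi_\gamma$ holds without inverting any character of $T$. Now apply \eqref{eqMartin}, whose factor is $1/|W_\gamma|$. The conjugacy class of $\gamma$ meets $T$ in $|W|/|W_\gamma|$ points, so comparison with \eqref{eqLocT} concludes the proof.
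\end{proof}

\section{Jeffrey-Kirwan formulae and their sum}
In this section $z=0$ and $\Phi(a):=\Phi_0(a,1)$. The map $\Phi$ is linear over $\CC[\ft]\ls{t}$, and Lemma \ref{lemShift} reads
\begin{equation}\label{eqPhi}
\Phi(a\star S_\lambda)=\Phi_\lambda(a,1).
\end{equation}

\subsection{Reduction in stages}
We use the inductive form of Jeffrey-Kirwan localisation due to Kalkman and Guillemin \cite{Kal,GK}. For a point $x$ of $X\subset\PP(U)$ or of $\PP$, let $\Pi(x)\subset\chi(T)_{\mathbb R}$ be the convex hull of the weights of its nonzero coordinates. The point is semistable (resp.\ stable) for a subtorus $T'$ when the projection of $\Pi(x)$ to $\chi(T')_{\mathbb R}$ contains $0$ (resp.\ contains $0$ in its interior).

Let $\Gamma_k$ be the span of $\lambda_1,\dots,\lambda_k$, and $T_k$ the corresponding subtorus. Choose the basis so that every subspace spanned by weights of $U$ projects with maximal rank to every $\chi(T_k)_{\mathbb R}$. This is possible because rational flags are Zariski dense.

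Then \eqref{star} holds for every $T_k$. Otherwise, after passing to a face, some $x\in X$ has a polytope whose projection contains $0$ and has dimension less than $k$. The linear span of $\Pi(x)$ does not surject, so it injects. Thus $0\in\Pi(x)$ and $\dim\Pi(x)<k$, contradicting \eqref{star}.

On $\PP$, perturb the linearisation by a small generic rational character. Then each $T_k$ has no strictly semistable points in $\PP$. For the points whose polytope is that of a point of $X$, stability is unchanged. These include the images of all the $\cM_\lambda$. Equivariant integration over the finite-dimensional stages of $\PP\git T_k$ defines
\[
J_k:H^T_*(\PP)\to\CC[u_{k+1},\dots,u_r].
\]
We have $J_0\Phi(a)=\int_Xa$. By \eqref{eqPhi} and Proposition \ref{proGluing}, $J_r\Phi(a\star S_\lambda)$ is the part of the genus zero series of $X\git T$ coming from bundles of degree $\lambda$.

For $k<r$ the circle $T_{k+1}/T_k$ acts on $\PP\git T_k$. Along a fixed component, $\lambda_{k+1}$ takes a single nonzero value on the intersection of the perturbed polytope with $\Gamma_k^\perp$. Give the component the type $+$ if this value is negative, and the type $-$ otherwise. Let $J^\pm_k$ be the sum of the localisation contributions of type $\pm$, expanded in $\CC[u_{k+2},\dots,u_r]\ls{u_{k+1}^{-1}}$. These maps are linear over $\CC[u_{k+1},\dots,u_r]$ and commute with the pushforwards between the stages of $\PP$. The localisation theorem and Kalkman's formula state that
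\begin{equation}\label{eqKalkman}
J_k=J_k^++J_k^-,\qquad J_{k+1}=\res J_k^+=-\res J_k^-,
\end{equation}
where $\res$ extracts the coefficient of $u_{k+1}^{-1}$.

\begin{lem}\label{lemDecay}
Fix a norm on $\Gamma\otimes\mathbb R$. There is $\epsilon>0$ with the following property. If $a\in H_T^*(X)$, $\lambda\in\Gamma_{k+1}$ and $\pm\langle\lambda,u_{k+1}\rangle\ge0$, then $J_k^\pm\Phi(a\star S_\lambda)$ has order at least $\epsilon|\lambda|$ in $t$.
\end{lem}
\begin{proof}
The two signs are symmetric, so we treat $+$. Suppose that the coefficient of $t^d$ is nonzero. By \eqref{eqPhi}, some $f\in\cM_\lambda$ of degree $d$ contracts to a point of a fixed component of type $+$. The polytope $\Pi$ of this point is that of the generic value of $f$ in $X$.

A nonzero coordinate of weight $\rho$ is a section of a line bundle of degree $d_0+\langle\lambda,\rho\rangle$, where $d_0\le d$ is the degree of the component dominating $\PP^1$. Therefore
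\[
d\ \geq\ h_\Pi(\lambda):=\max_{\rho\in\Pi}\big(-\langle\lambda,\rho\rangle\big).
\]
The function $h_\Pi$ is continuous and positively homogeneous on $\Gamma_{k+1}\otimes\mathbb R$. It is positive on the nonzero vectors of $\Gamma_k\otimes\mathbb R$, by stability for $T_k$. The value of $\lambda_{k+1}$ on $\Pi\cap\Gamma_k^\perp$ is nonzero by \eqref{star} for $T_{k+1}$, hence negative because the perturbation is small. So $h_\Pi$ is also positive where $\langle\lambda,u_{k+1}\rangle>0$. The claim follows by compactness, as there are finitely many polytopes.
\end{proof}

\subsection{Summing over the degrees}
We now treat $s$ as a variable and omit $\star$ from the notation. Set
\begin{gather*}
A:=H_T^*(X)[s]\ls{t},\qquad R_k:=\CC[s,u_{k+1},\dots,u_r]\ls{t},\\
f_j:=1-\tS_j,\qquad B_k:=A/(f_1,\dots,f_k),\qquad \theta_k(a):=\sum_{\lambda\in\Gamma_k}J_k\Phi(a\tS_\lambda)\in R_k .
\end{gather*}
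The exponential factor in $\tS_\lambda$ contains no negative powers of $t$. So the sum converges by \eqref{eqKalkman} and Lemma \ref{lemDecay}. Since $\tS_\lambda\tS_\mu=\tS_{\lambda+\mu}$, the map $\theta_k$ factors through $B_k$.

\begin{pro}\label{proSum}
For $0\le k\le r$, the pair $(B_k,\theta_k)$ is a Frobenius algebra over $R_k$. For $k<r$ there are an even element $m_{k+1}\in B_k$ and a monic polynomial $p_{k+1}\in R_{k+1}[u_{k+1}]$, without negative powers of $t$, such that
\begin{equation}\label{eqStep}
p_{k+1}=m_{k+1}f_{k+1}\ \text{ in }B_k,\qquad \theta_{k+1}(a)=\res\frac{\theta_k(a\,m_{k+1})}{p_{k+1}}.
\end{equation}
\end{pro}
\begin{proof}
For $k=0$ the first claim is equivariant Poincar\'e duality. Assume it for $k$, and drop the index $k+1$ from $\tS,f,m,p$. Consider the ring
\[
\mathcal E:=\CC[s,u_{k+2},\dots,u_r]\ls{u_{k+1}^{-1}}\ls{t}\ \supset R_k
\]
and the $R_k$-linear maps $B_k\to\mathcal E$ given by
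\[
\theta^\pm(a):=\sum_{\lambda\in\Gamma_k}J_k^\pm\Phi(a\tS_\lambda),\qquad
\psi(a):=\sum_{n\ge0}\theta^+(a\tS^{\,n})-\sum_{n<0}\theta^-(a\tS^{\,n}).
\]
All these sums converge by Lemma \ref{lemDecay}. By \eqref{eqKalkman} we have $\res\psi=\theta_{k+1}$, and telescoping gives
\[
\psi(fa)=\theta^+(a)+\theta^-(a)=\theta_k(a).
\]
As $\theta_k$ is perfect, $\psi(a)=\theta_k(ab)$ for some $b\in B_k\otimes_{R_k}\mathcal E$. The last identity then says that $fb=1$.

It follows that the determinant of $f$ acting on $B_k$ is an element of $R_k$ which is invertible in $\mathcal E$. Its lowest coefficient in $t$ is therefore a polynomial in $u_{k+1}$ whose leading coefficient lies in $\CC^*$. By Weierstrass preparation \cite[Section 5.2]{BGR}, the determinant is a unit times a polynomial $p$ as in the statement, and $R_k/p$ is finite free over $R_{k+1}$. The Cayley-Hamilton theorem gives $p=mf$. Thus $b=m/p$, which proves \eqref{eqStep}.

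The algebra $\overline B:=B_k/p$ is Frobenius over $R_{k+1}$, with trace $\res(\theta_k(\cdot)/p)$. Since $p$ is not a zero divisor in $B_k$, neither are $f$ and $m$. Hence the periodic complex
\[
\cdots\to\overline B\xrightarrow{\ f\ }\overline B\xrightarrow{\ m\ }\overline B\xrightarrow{\ f\ }\overline B\to\cdots
\]
is exact. So $B_{k+1}=\overline B/f$ is an arbitrarily high syzygy over the regular finite-dimensional ring $R_{k+1}$, and it is projective. Its dual is $\ker f=m\overline B$, and multiplication by $m$ maps $B_{k+1}$ isomorphically onto $m\overline B$. By \eqref{eqStep}, this says that $\theta_{k+1}$ is perfect.
\end{proof}

\subsection{The residue formula}
For $w\in\Sigma$ let $\widehat A_w$ be the completion of $QH_T\otimes_K\overline K$ at $w$. With the trace induced by $\int_X$, it is a Frobenius algebra over $\widehat\cO:=\overline K[[u-u(w)]]$.
\begin{definition}\label{defRes}
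Let $f_1,\dots,f_r\in\widehat A_w$ be even elements generating an ideal of finite codimension. Choose a system of parameters $p_1,\dots,p_r$ of $\widehat\cO$ and even elements $m_{ij}\in\widehat A_w$ with $p_i=\sum_jm_{ij}f_j$. For $a\in\widehat A_w$ we set
\[
\Res_w\frac{a}{f_1\cdots f_r}:=\Res_{u=u(w)}\frac{\big(\int_Xa\det(m_{ij})\big)\,du_1\wedge\dots\wedge du_r}{p_1\cdots p_r},
\]
where the right-hand side is the usual Grothendieck residue \cite[III.9]{Har}.
\end{definition}
This does not depend on the choices. Indeed, it is the image of the generalised fraction $[a/f_1,\dots,f_r]$ under the maps of local cohomology $H^r_{\mathfrak m}(\widehat A_w)\to H^r_{\mathfrak m}(\widehat\cO)\to\overline K$. For $f_j=1-\tS_j$ the transformation law shows that it is also independent of the basis of $\Gamma$.

From now on we write $(B,\theta):=(B_r,\theta_r)$. This is a Frobenius algebra over $\CC[s]\ls{t}$.
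\begin{theorem}\label{thmResidue}
For every $s\in\DD$ the set $\fB(s)$ is finite, and the value of $\theta(a)$ at $s$ is
\begin{equation}\label{eqTheta}
\sum_{w\in\fB(s)}\Res_w\frac{a}{(1-\tS_1)\cdots(1-\tS_r)} .
\end{equation}
For $a\in H_G^*(X)$ the series $\langle a\rangle_0$ is given by \eqref{eqResidue}.
\end{theorem}
\begin{proof}
Finiteness follows from Proposition \ref{proSum}. Lift the $m_k$ to even elements of $A$. Iterating \eqref{eqStep}, we get
\[
\theta(a)=\res_{u_r}\cdots\res_{u_1}\frac{\int_Xa\,m_1\cdots m_r}{p_1\cdots p_r}.
\]
By transitivity of residues, its value at $s$ is the sum of the Grothendieck residues at the common zeros of $p_1,\dots,p_r$. The $p_i$ are expressed in terms of the $f_j$ by a triangular matrix with diagonal entries $m_1,\dots,m_r$. Near a point $w\notin\fB(s)$ some $f_j$ is a unit, so the determinant of this matrix lies in $(p_1,\dots,p_r)$ and $w$ contributes zero. This proves \eqref{eqTheta}.

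Finally, Proposition \ref{proGluing} and Theorem \ref{thmAb} at $z=0$ show that $\langle a\rangle_0$ is the value at $s=0$ of
\begin{equation}\label{eqThetaG}
\theta^G(a):=\frac1{|W|}\,\theta\Big(a\prod_{\alpha\in\Delta}\alpha\Big).
\end{equation}
Together with \eqref{eqTheta}, this gives \eqref{eqResidue}.
\end{proof}

\section{The Vafa-Intriligator formula}
\subsection{Raising the genus}
The Weyl group acts on $B$. It preserves $\theta$, which is a sum of integrals over quasimap spaces of $X\git T$ that $W$ permutes. We have
\begin{equation}\label{eqBaseChange}
H_T^*(X)=H_G^*(X)\otimes_{\CC[\ft]^W}\CC[\ft],
\end{equation}
so the anti-invariant part of $A$ is $\varpi A^W$. Multiplication by $\varpi$ therefore identifies the algebra
\[
B^G:=A^W/\{a\ \vert\ \varpi a=0\text{ in }B\}
\]
with the anti-invariant part $B^{\sgn}$. The latter is a direct summand of $B$ on which the pairing is perfect. Hence $B^G$, with the trace \eqref{eqThetaG}, is a Frobenius algebra over $\CC[s]\ls{t}$. Let $H$ be its Euler element, and let $B^G_s$ be its fibre over $s\in\DD$.

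\begin{lem}\label{lemDim}
$\dim_KB^G_0\geq\dim\cH$.
\end{lem}
If $G$ acts freely on $X^{\mathrm{ss}}$ this is immediate from Kirwan surjectivity \cite{Kir}, since $\langle a,b\rangle_0\equiv\int_{X\git G}ab$ modulo $t$. The general case is proven in Appendix \ref{appDim}.

\begin{theorem}\label{thmGenus}
For all $g\ge0$ and $a\in QH_G$, the series $\langle a\rangle_g$ is the value of $\theta^G(aH^g)$ at $s=0$.
\end{theorem}
\begin{proof}
The case $g=0$ was shown above. Extend scalars to $\CC\ls{t^{1/N}}$. By Proposition \ref{proGluing} we have $(\kappa(a),\kappa(b))=\langle ab\rangle_0$. This form has rank $\dim B_0^G$, which is at least $\dim\cH$ by Lemma \ref{lemDim}. Hence $\kappa$ is surjective and its kernel is the radical of the form. In other words, $\kappa$ induces an isometry from $B_0^G$ to $\cH\ls{t^{1/N}}$.

Let $\sum_ib_i\otimes b^i$ be a lift to $QH_G$ of the inverse pairing of $B^G_0$. Then $\eta=\sum_i\kappa(b_i)\otimes\kappa(b^i)$, and Proposition \ref{proGluing} gives
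\[
\langle a\rangle_{g+1}=\sum_i\langle a\,\vert\,\kappa(b_i),\kappa(b^i)\rangle_g=\Big\langle a\sum_ib_ib^i\Big\rangle_g .
\]
Since $\sum_ib_ib^i$ lifts the Euler element of $B_0^G$, we conclude by induction.
\end{proof}

\subsection{The generic Bethe roots}
The fibre of $B$ over $s$ is the product of the local algebras $B_w:=\widehat A_w/(f_1,\dots,f_r)$, for $w\in\fB(s)$. Non-regular Bethe roots may persist for all $s$. The next lemma shows that generically they do not contribute to $B^G_s$.
\begin{lem}\label{lemGeneric}
For generic $s$, every regular $w\in\fB(s)$ is nondegenerate, and $\varpi=0$ in $B_w$ for every non-regular $w\in\fB(s)$. The same holds for any $s$ such that all the points of $\fB(s)$ are nondegenerate.
\end{lem}
\begin{proof}
Let $w\in\fB(s)$ and let $W_0$ be the stabiliser of $u(w)$. By \eqref{eqBaseChange}, $W_0$ fixes $w$, and $\widehat A_w$ has an $\widehat\cO$-basis of $W_0$-invariant elements. The form $\sum_j\log(\tS_j)\,du_j$, with the logarithms vanishing at $w$, is $W_0$-invariant. By Solomon's theorem \cite{Sol}, the invariant one-forms on $\ft$ are freely generated over $\CC[\ft]^W$ by the $d\phi_i$. Completing this statement at the orbit of $u(w)$, we find $b_i\in\widehat A_w$ with
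\begin{equation}\label{eqSolomon}
\log\tS_j=\sum_ib_i\,\frac{\partial\phi_i}{\partial u_j}\qquad\forall j.
\end{equation}
They are unique, because $\det(\partial\phi_i/\partial u_j)$ is a nonzero multiple of $\varpi$. If some $b_i(w)\ne0$, Cramer's rule gives $\varpi=0$ in $B_w$. With $s$ allowed to vary, it also gives $\varpi=0$ in the completion of $B$ at $(w,s)$.

Suppose that $w$ is non-regular and unbranched, and that all $b_i(w)=0$. Differentiating \eqref{eqSolomon} shows that $D(w)$ is a multiple of $\varpi(w)=0$. This proves the last claim.

Let $\mathcal Z\subset\Sigma\times\DD$ be the support of $\varpi B$. It is finite over $\DD$, and all the $b_i$ vanish at its points. We claim that $\mathcal Z\to\Sigma$ is injective. Suppose that $(w,s)$ and $(w,s')$ lie in $\mathcal Z$. The exponential is injective on elements of positive valuation, so $\sum_i(s'_i-s_i)\partial\phi_i/\partial u_j$ vanishes at $w$ for all $j$. By uniqueness in \eqref{eqSolomon} we get $b_i'=b_i+t(s_i'-s_i)$. Evaluating at $w$ gives $s=s'$.

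The points of $\Sigma$ which are branched or satisfy $\varpi=0$ form a closed subset of dimension less than $r$. By the claim, so does its preimage $\mathcal Z'$ in $\mathcal Z$. The complement $\mathcal Z\setminus\mathcal Z'$ is cut out of a smooth open subset of $\Sigma_{\mathrm{red}}\times\DD$ by the equations $f_j=0$. Their Jacobian with respect to $s$ is a nonzero multiple of $\varpi$. So $\mathcal Z\setminus\mathcal Z'$ is smooth of dimension $r$, and $\{D=0\}$ is the ramification locus of its quasi-finite map to $\DD$. In characteristic zero this locus has dimension less than $r$. A generic $s$ avoids its image and that of $\mathcal Z'$.
\end{proof}

\subsection{The formula}
\begin{theorem}[Vafa-Intriligator formula]\label{thmVI}
Let $a\in H^*_G(X)$. Assume either that $g\geq1$, or that $g=0$ and $QH_T$ is reduced. For generic $s$ all regular Bethe roots are nondegenerate, and
\[
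\frac1{|W|}\sum_{\substack{w\in\fB(s)\\ w\text{ regular}}}m(w)\,a(w)\left(\frac{E(w)\,D(w)}{\prod_{\alpha\in\Delta}\alpha(w)}\right)^{g-1}
\]
extends to an analytic function on $\DD$ whose value at $s=0$ is $\langle a\rangle_g$. If all the points of $\fB(0)$ are nondegenerate, one may set $s=0$ directly in the sum.
\end{theorem}
\begin{proof}
By Theorem \ref{thmGenus}, it suffices to show that the sum is the value of $\theta^G(aH^g)\in\CC[s]\ls{t}$ at every $s$ as in Lemma \ref{lemGeneric}. For such an $s$, the algebra $B_s^G$ is the $W$-invariant part of the product of the $B_w$ over the regular Bethe roots. These are permuted freely by $W$. By \eqref{eqTheta},
\[
\theta^G(aH^g)(s)=\frac1{|W|}\sum_{w\text{ regular}}\theta_w(aH_w^g),\qquad \theta_w(a):=\Res_w\frac{a\prod_{\alpha\in\Delta}\alpha}{f_1\cdots f_r},
\]
where $H_w$ is the Euler element of $(B_w,\theta_w)$.

As $w$ is nondegenerate, the reduction of $\widehat A_w$ is $\widehat\cO$, and both $(f_j)$ and $(u_j-u_j(w))$ reduce to regular systems of parameters. The even and odd parts of $\widehat A_w$ are free over $\widehat\cO$, hence Cohen-Macaulay. By the associativity formula for multiplicities, the colength of either sequence in either part is the generic length of that part. So $B_w$ has the same even and odd dimensions as $\widehat A_w/(u-u(w))$. In particular its superdimension is $m(w)$.

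If $\widehat A_w=\widehat\cO$, then $m(w)=1$ and $\int_X$ is multiplication by $E^{-1}$. Hence
\[
H_w^{-1}=\theta_w(1)=\frac{\prod_{\alpha\in\Delta}\alpha(w)}{E(w)D(w)},
\]
which gives the required term for every $g\geq0$. This is the only case when $QH_T$ is reduced.

Otherwise $g\ge1$, and $B_w$ and $\widehat A_w/(u-u(w))$ are local Frobenius algebras of dimension larger than one. The Euler element of such an algebra annihilates the maximal ideal, because nilpotent operators have supertrace zero. So $H_w(w)=E(w)=0$. Now $\theta_w(aH_w^g)$ is the supertrace of $aH_w^{g-1}$. This is $m(w)a(w)$ for $g=1$ and zero for $g>1$, as required.
\end{proof}

\begin{ex}[Linear spaces]\label{exLinear}
Let $V$ be a representation whose weights $\mathfrak A$ lie in an open half-space, so that $V\git T$ is proper. Let $\xi\in\chi(G)$ be a stability with no strictly $T$-semistable points. Take $X:=\PP(\CC\oplus V)$, $L:=\cO(n)\otimes\CC_\xi$ and $c\in\chi(G)_\CC$. For large $n$, the semistable loci of $X$ are those of $V$.

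Let $h$ be the class of the hyperplane at infinity. A quasimap has $\langle h,\beta\rangle\ge0$, with equality exactly when it is a quasimap to $V\git G$. So, as $n\to\infty$, the series of $X\git G$ converge $t$-adically to those of $V\git G$. Put $q^\lambda:=e^{\langle\lambda,c\rangle}t^{\langle\lambda,\xi\rangle}$. In $QH_T$ we have
\[
h\prod_{\rho\in\mathfrak A}(h+\rho)=t^n,\qquad S_\lambda=q^\lambda\prod_{\rho\in\mathfrak A}(h+\rho)^{-\langle\lambda,\rho\rangle},
\]
and $E$ is the derivative of the first relation with respect to $h$. Taking $\lambda$ positive on all weights, we see that the valuations of the $h+\rho$ at the Bethe roots are bounded independently of $n$. Thus $h\to0$, and at $s=0$ the Bethe equations tend to
\begin{equation}\label{eqLinear}
\prod_{\rho\in\mathfrak A}\rho(w)^{\langle\lambda,\rho\rangle}=\sigma(\lambda)\,q^\lambda\qquad\forall\lambda\in\Gamma .
\end{equation}
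Their logarithmic Jacobian is $D_{\mathfrak A}:=\det\big(\sum_\rho\langle\lambda_i,\rho\rangle\langle\lambda_j,\rho\rangle/\rho\big)$. Suppose that it does not vanish at the solutions in the unit polydisc. By Hensel's lemma these are the limits of the Bethe roots, and for $P\in\CC[\ft]^W$ we obtain
\[
\langle P\rangle_g^{V\git G}=\frac1{|W|}\sum_wP(w)\left(\frac{D_{\mathfrak A}(w)\prod_{\rho\in\mathfrak A}\rho(w)}{\prod_{\alpha\in\Delta}\alpha(w)}\right)^{g-1}.
\]
The sum runs over the regular solutions of \eqref{eqLinear} in the unit polydisc.

Semi-positivity means that $\sum_\rho\rho$ lies in the closure of the chamber of $\xi$, and it forces every solution into the polydisc. Indeed, the valuations $v_\rho$ of the $\rho(w)$ satisfy $\sum v_\rho\rho=\xi$. If their minimum were $-v<0$, then $\xi+v\sum\rho=\sum(v_\rho+v)\rho$ would be a positive combination of weights vanishing on the leading coefficient of $w$. It would then lie on a wall, whereas it lies in the chamber.

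For $G=T$, $g=0$ and generic $c$, we recover in this way the formula of \cite{SV} as an identity of formal series. Combined with Theorem \ref{thmAb} it gives the formula of \cite{Ont}, whose series is normalised by an extra factor $|W|$.
\end{ex}

\begin{ex}[Points on the line]
Let $G=\mathrm{PGL}_2$ act on $X=(\PP^1)^n$ with $n\ge3$ odd. Take $L$ anticanonical, $c=0$, and let $u$ be the positive root. The Seidel element $y_i$ of the $i$-th factor satisfies $u=t(y_i^{-1}-y_i)$. The quantum Euler class of that factor is $E_i=t(y_i^{-1}+y_i)$. We have $E=\prod E_i$ and $D=\sum E_i^{-1}$, and the Bethe equation is $y_1\cdots y_n=-1$.

At a Bethe root, $k<n/2$ of the $y_i$ equal $-1/y$ and the others equal $y$, where $y^{n-2k}=(-1)^{k+1}$. All these points are nondegenerate. With $\vartheta:=2\pi j/(n-2k)$, Theorem \ref{thmVI} gives
\begin{multline*}
\langle u^{2d}\rangle_g=(-1)^d\,t^{2d+(g-1)(n-3)}\sum_{0\le k<n/2}\binom nk\\
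\times\sum_{0<j<\frac{n-2k}2}(2\sin\vartheta)^{2d}\left(\frac{(-1)^k(n-2k)(2\cos\vartheta)^{n-1}}{(2\sin\vartheta)^2}\right)^{g-1}.
\end{multline*}
For $n=3$ the quotient is a point and $\langle1\rangle_g=1$. For $n=5$ it is the del Pezzo surface of degree five. We find $\langle1\rangle_1=7$, its Euler characteristic, and $\langle u^2\rangle_0=-18+15=-3$, the classical intersection number.
\end{ex}

\appendix
\section{Proof of Lemma \ref{lemDim}}\label{appDim}
We first bound the rank of the pairing $\langle\,,\rangle^T_z$, and then set $z=0$. We keep the notation of Section \ref{secAb}, and we put
\[
\mathcal A:=H_T^*(X)[z]\ls{t},\qquad \mathbb F:=\CC\ls{z^{-1}}\ls{t^{1/N}}.
\]
We only consider $\gamma$ with $X^\gamma\git T\neq\emptyset$.

\subsection{Splitting the fixed loci}
A point of $\cF_{\lambda,\mu}$ is a pair of invariant stable sections over the two affine charts of $\PP^1$, with the same value at $1$. So $\cF_{\lambda,\mu}$ is the fibre product over $X^\gamma$ of a space depending only on $\lambda$ and a space depending only on $\mu$. The class $\beta$ splits accordingly over $\mathbb Q$, and so do the deformations of the domain.

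Let $\mathbb T_0^k$, $\mathbb T_\infty^k$ and $\mathbb T_\circ^k$ be the parts of weight $k$ in the cohomology of $f^*T_X$ over the two charts and over their intersection. By Mayer-Vietoris, the part of weight $k$ in $R\Gamma(f^*T_X)$ is the fibre of $\mathbb T^k_0\oplus\mathbb T^k_\infty\to\mathbb T^k_\circ$. Each $\mathbb T_\circ^k$ is pulled back from $X^\gamma$, and $\mathbb T^0_\circ$ is the pullback of its tangent bundle.

For $k=0$ it follows that the virtual class is the Gysin pullback, along the diagonal of $X^\gamma$, of the virtual classes of the two factors. This is the argument used for linear spaces in \cite{Ont}. For $k\ne0$, assign $\mathbb T_\circ^k$ to one chart or the other according to the sign of $k$, so that it cancels $\mathbb T_0^k$ or $\mathbb T^k_\infty$ when $|k|$ is large. This writes $N^{\vir}$ as a sum of two finite classes, one from each factor. We conclude that
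\begin{equation}\label{eqFactor}
\Psi_{\lambda,\mu}(a,b)=I_\lambda(a)\cdot I'_\mu(b),\qquad I_\lambda(a),\,I'_\mu(b)\in H_T^*(X^\gamma)\ls{z^{-1}}\ls{t^{1/N}}.
\end{equation}
By construction, for $v\in W$ and $\varphi\in\CC[\ft]$,
\begin{equation}\label{eqI}
\begin{gathered}
I_{v\lambda}(va)=vI_\lambda(a),\\
I_\lambda(\varphi a)=\varphi(u+\lambda z)I_\lambda(a),\qquad I'_\mu(\varphi b)=\varphi(u-\mu z)I'_\mu(b).
\end{gathered}
\end{equation}

\begin{lem}\label{lemSpan}
For each $\lambda$, the restrictions of the classes $I_\lambda(a)$, with $a\in H_T^*(X)$, span $H^*(X^\gamma\git T)\otimes\mathbb F$. The same holds for $I'_{-\lambda}$.
\end{lem}
\begin{proof}
The space $\cF_{\lambda,-\lambda}$ is the whole fixed locus of a circle acting on $\cM_0$. The sections of degree zero in $\cM_0$ are the constant ones. So virtual localisation gives
\[
\int_{X^\gamma}I_\lambda(a)\,I'_{-\lambda}(b)=\Big(\int_Xab\Big)(u+\lambda z)+O(t).
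\]
Let $a$ and $b$ run through a $\CC[\ft]$-basis of $H_T^*(X)$. The resulting matrix is invertible. The free modules $H_T^*(X)$ and $H_T^*(X^\gamma)$ have the same rank, namely $\dim H^*(X^T)$. Hence the $I_\lambda(a)$ form a basis of the module in \eqref{eqFactor} over $\CC[\ft]\ls{z^{-1}}\ls{t^{1/N}}$, and so do the $I'_{-\lambda}(b)$.

By \eqref{eqI}, the span in the statement is stable under multiplication by $\CC[\ft]$. The claim now follows from Kirwan surjectivity.
\end{proof}

\subsection{The rank of the equivariant pairing}
\begin{lem}\label{lemRank}
The pairing $\langle\,,\rangle_z^T$ has rank at least $\dim\cH$ on $\mathcal A^{\sgn}$.
\end{lem}
\begin{proof}
The inertia stack of $X\git G$ is $\coprod_\gamma X^\gamma\git G_\gamma$, where $\gamma\in T$ runs through finitely many representatives of conjugacy classes. For each of them choose $\lambda=\lambda_\gamma$ with $e^{2\pi i\lambda}=\gamma$.

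Fix $n$. Modulo $t^n$, only a finite $W$-stable set of pairs contributes to \eqref{eqLocT}. Choose a polynomial $\varphi_\gamma$ equal to $1$ at $\lambda_\gamma$ and to $0$ at the other first entries of these pairs, up to order $\dim X$. Choose $\varphi'_\gamma$ in the same way for $-\lambda_\gamma$ and the second entries. For $a,b\in H_T^*(X)$ consider
\[
\Big\langle\sum_{v\in W}\sgn(v)\,v\big(\varphi_\gamma(u/z)\,a\big),\ \varphi'_{\gamma'}(u/z)\,b\Big\rangle_z^T .
\]
By \eqref{eqI}, only the pairs $(v\lambda_\gamma,-\lambda_{\gamma'})$ with integral sum survive modulo $t^n$. This forces $\gamma'=\gamma$ and $v\in W_\gamma$. As $n\to\infty$, we therefore obtain in the limit a block diagonal pairing with blocks
\[
\int_{X^\gamma\git T}\Big(\sum_{v\in W_\gamma}\varepsilon(v)\,vI_\lambda(a)\Big)I'_{-\lambda}(b),\qquad \varepsilon(v):=\sgn(v)\,\sigma(v\lambda-\lambda).
\]
Rank cannot increase in a limit. So, by $W$-invariance, it suffices to show that this block has rank at least $\dim H^*(X^\gamma\git G_\gamma)$.

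The function $\Theta:=\prod_{\alpha\in\Delta^+}\sin(\pi\alpha)$ on $\ft$ is anti-invariant, and $\Theta(x+\mu)=\sigma(\mu)\Theta(x)$ for $\mu\in\Gamma$. Hence $\Theta(\lambda+vx)=\varepsilon(v)\Theta(\lambda+x)$ for $v\in W_\gamma$. The leading Taylor term of $\Theta$ at $\lambda$ is a nonzero multiple of the product $\varpi_\gamma$ of the positive roots of $G_\gamma$. So $\varepsilon$ is the character by which $W_\gamma$ acts on $\varpi_\gamma$.

By Lemma \ref{lemSpan} and Poincar\'e duality, the rank of the block is the dimension of the $\varepsilon$-isotypic part of $H^*(X^\gamma\git T)$. This part contains the image of $\varpi_\gamma H^*_{G_\gamma}(X^\gamma)$. By \eqref{eqMartin} and Kirwan surjectivity, the Poincar\'e pairing has rank $\dim H^*(X^\gamma\git G_\gamma)$ on that image.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemDim}]
Let $d:=\dim\cH$. By Lemma \ref{lemRank} there are $b_1,\dots,b_d\in\mathcal A^{\sgn}$ such that the image $\mathcal N$ of
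\[
\mathcal A\to\CC[z]\ls{t}^{\,d},\qquad a\mapsto\big(\langle a,b_i\rangle_z^T\big)_i
\]
has rank $d$. The ring $\CC[z]\ls{t}$ is a principal ideal domain, so $\mathcal N$ is free and $\dim_K\mathcal N/z\mathcal N=d$. The surjection $QH_T=\mathcal A/z\mathcal A\to\mathcal N/z\mathcal N$ kills the ideal generated by the elements $1-\sigma(\mu)S_\mu$, by \eqref{eqWard}. It also kills all the isotypic components other than the sign one. So $\mathcal N/z\mathcal N$ is a quotient of $(B/(s))^{\sgn}\simeq B_0^G$.
\end{proof}

\section{More on assumption \eqref{star}}\label{appFlag}
Here we only assume that every $G$-semistable point of $X$ is $G$-stable, which suffices for Lemma \ref{lemProper}. Let $F$ be the full flag variety of $G$, and let $L_\nu$ be the very ample line bundle of a regular dominant character $\nu$.
\begin{pro}
For suitable $\nu$ and large $n$, the variety $X':=X\times F$ with the polarisation $L^n\boxtimes L_\nu$ satisfies \eqref{star}. Every invariant $\int_{[Q(C,\beta)]^{\vir}}\ev_x^*a$ of $X\git G$ is a finite linear combination of invariants of $X'\git G$ of the same genus, with coefficients determined by the quantum cohomology of $F$.
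\end{pro}
\begin{proof}
If \eqref{star} fails, some polytope $n\Pi+\Pi'$ of a point of $X'$ contains $0$ and has dimension less than $r$. The vertices of $\Pi'$ lie in $\pm W\nu$, and its affine hull is parallel to a span of roots. So there is a cocharacter $\zeta\ne0$, in a finite set independent of $n$ and $\nu$, such that $\langle\zeta,v\nu\rangle\in n\mathbb Z$ for some $v\in W$. This is impossible if $\nu$ makes all these numbers nonzero and $n$ exceeds their absolute values. For large $n$, the Hilbert-Mumford criterion also shows that the $G$-semistable locus of $X'$ is $X^{\mathrm{ss}}\times F$.

Write $Q(C,\beta)=\coprod_\pi Q_\pi$ according to the topological type $\pi\in\pi_1(G)$ of the bundle $P$. A stable section of $P\times_GF$ has a degree $\lambda\in H_2^G(F,\mathbb Z)=\Gamma$, which maps to $\pi$. Let $b\in H^*_G(F)$ have complex degree equal to the virtual dimension of the space of such sections. Its integral over that space is a number $n_\lambda(b)$, independent of $P$ because the stack of bundles of type $\pi$ is connected. Behrend's product formula \cite{BehP}, applied over the stack of bundles, shows that the invariant of $X'\git G$ of class $(\beta,\lambda)$ with insertion $ab$ is
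\[
n_\lambda(b)\int_{[Q_\pi]^{\vir}}\ev_x^*a .
\]
It remains to find, for each $\pi$, a pair $(\lambda,b)$ with $n_\lambda(b)\ne0$. Fix $\mu\in\Gamma$ over $\pi$, and take for $P$ the bundle induced by $\mu$ from $\cO(x)$. Degenerating $C$ to a rational nodal curve as in Section \ref{secDeg} shows that the $n_\lambda(b)$ are the coefficients of $\int_Fb\star E^{\star g}\star S_\mu$, computed in the nonequivariant quantum cohomology of $F$.

The class $E$ is a nonzero combination of Schubert classes with nonnegative coefficients. Quantum products of Schubert classes are nonnegative and never vanish \cite{FW}, so $E^{\star g}\ne0$. As $S_\mu$ is invertible, some $n_\lambda(b)$ is nonzero.
\end{proof}

\end{document}
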